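\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath, amsthm}

\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\cyc}{\mathcal{Z}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\def\cro{\mathop{\rm cr}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A Short Proof of Strong Hanani-Tutte for the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Fulek, Pelsmajer and Schaefer that every graph with an independently even drawing on the torus is toroidal.
\end{abstract}

\section{Introduction}

Call a drawing of a graph \emph{independently even} if any two edges without a common endpoint have an even number of crossings. By the Hanani-Tutte theorem~\cite{C34,T70}, only planar graphs have such drawings in the plane. The corresponding statement is true for the projective plane~\cite{PSS09,CKP17} and false for the orientable surface of genus $4$~\cite{FK19}. Fulek, Pelsmajer and Schaefer settled the case of the torus.

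\begin{theorem}[Fulek, Pelsmajer, Schaefer~\cite{FPS}]\label{thm:main}
Every graph that has an independently even drawing on the torus has an embedding in the torus.
\end{theorem}

Their proof, the only one we are aware of, develops a series of redrawing tools, locates a special pair of essential cycles in a minimal counterexample, and ends in a long case analysis of the bridges of one of these cycles. The proof given here needs none of these three steps. It assumes only the textbook facts listed in Section~\ref{sec:T}; even the planar Hanani-Tutte theorem is proved along the way.

We first replace the drawing with a tournament on the edge ends at each vertex. The tournaments define a bilinear form on the cycle space, and all we retain about the torus is that this form has rank at most $2$. A cycle orthogonal to the whole cycle space cuts the graph into two sides, and a side of rank $0$ can be removed by induction (Section~\ref{sec:C}). It follows quickly that a minimal counterexample has \emph{no two disjoint cycles}, essential or not (Section~\ref{sec:M}). This leaves only $K_5$ and $K_{3,t}$ (Section~\ref{sec:H}), and those are easy (Section~\ref{sec:B}).

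\subsection{Known Results}

We owe several ideas to~\cite{FPS}. These are weak compatibility as the induction hypothesis, the replacement of one side of a cycle by a star (Lemma~5.1 there), cutting along two disjoint essential cycles (Lemma~3.8), deleting the edge opposite a cubic vertex in a triangle (Lemma~6.4), and the role of $K_5$ and $K_{3,t}$ as base cases. In~\cite{FPS} the star replacement requires an essential cycle nearly disjoint from the given one, so that both can be cleared of crossings. We need only that one side has rank $0$. Together with an induction on the dimension of the cycle space, this is what eliminates the analysis of bridges.

Separating the two sides of a cycle is also the basis of the direct proofs for the plane~\cite{PSS07} and the projective plane~\cite{CKP17}. Homology over $\ZN_2$ was used by Cairns and Nikolayevsky~\cite{CN00} for the weak Hanani-Tutte theorem, and rank conditions appear in the work of Mohar~\cite{M89} on embeddings and of Fulek and Kyn\v{c}l~\cite{FKrank,FKkur} and Bikeev~\cite{B20} on independently even drawings. Counting crossings of cycles with correction terms at the vertices, as we do in Lemma~\ref{lem:draw}, follows Tutte's algebraic approach~\cite{T70}; see~\cite{B26} for a recent account of the planar formula. Switching of tournaments is classical; see~\cite{BC00}.

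Two of our lemmas are known, and we include their short proofs. Lemma~\ref{lem:K37} is the bound of Fulek and Kyn\v{c}l~\cite{FKkur} for $K_{3,7}$, and Lemma~\ref{lem:DL} is a special case of the description, by Dirac~\cite{D63} and Lov\'asz~\cite{L65}, of the graphs without two disjoint cycles.

\section{Terminology and Basic Properties}\label{sec:T}

Graphs are finite and may have loops and parallel edges, so cycles may have length $1$ or $2$. Each edge has two \emph{ends}. The degree of a vertex is the number of ends at it, and a vertex of degree $3$ is \emph{cubic}. \emph{Disjoint} subgraphs have no common vertex. The \emph{cycle space} $\cyc(G)$ is the $\ZN_2$-vector space of edge sets having even degree at every vertex, and $\beta(G)$ is its dimension. For $A\in\cyc(G)$ and an end $x$, we let $A_x=1$ if the edge of $x$ belongs to $A$, and $A_x=0$ otherwise.

Surfaces are connected, oriented and, unless stated otherwise, closed. Drawings are in general position, as usual. The \emph{rotation} of a vertex in a drawing is the clockwise cyclic order of the ends at it. We use the following standard facts; see~\cite{MT01}, and~\cite{FKkur} for a summary of the homology involved.
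\begin{itemize}
\item[(F1)] On a surface $S$ of genus $g$, the parity of the number of crossings between closed curves induces a non-degenerate bilinear form $[A]\cdot[B]$ on $H_1(S;\ZN_2)\cong\ZN_2^{2g}$.
\item[(F2)] Any choice of rotations for a connected graph $G$ is realized by a cellular embedding in some surface $S$. The map $\cyc(G)\to H_1(S;\ZN_2)$ is then onto, so the genus of $S$ is at most $\beta(G)/2$.
\item[(F3)] The graphs $K_5$ and $K_{3,6}$ embed in the torus.
\end{itemize}

\paragraph{Tournament systems.}
A \emph{tournament system} $T$ on $G$ specifies, for every two distinct ends at the same vertex, which of them \emph{beats} the other. Let $T(x,y)=1$ if $x$ beats $y$, and $T(x,y)=0$ for all other ordered pairs of ends. For $A,B\in\cyc(G)$ define
\begin{equation}\label{eq:form}
\form AB=|A\cap B|+\sum_{x,y}T(x,y)A_xB_y\ \in\ \ZN_2 .
\end{equation}
This form is bilinear. If $A$ has degree $2m_v$ at $v$, then $\form AA=|A|+\sum_v\binom{2m_v}{2}=|A|+\sum_v m_v=0$ in $\ZN_2$. So the form is alternating, and therefore symmetric and of even rank. Disjoint cycles are orthogonal.

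When $T$ is understood, we call the rank of the form the \emph{rank} of $G$. A subgraph inherits a tournament system, whose form is the restriction of~\eqref{eq:form}. An element of $\cyc(G)$ is \emph{null} if it is orthogonal to all of $\cyc(G)$, and \emph{essential} otherwise.

\paragraph{Switching and ordered vertices.}
To \emph{switch} an end $x$ is to reverse its relation to every other end $y$ at the same vertex. This adds $\sum_{y\neq x}(A_xB_y+A_yB_x)=A_xB_x+A_xB_x=0$ to~\eqref{eq:form}, so the form does not change. We do not distinguish between systems that differ by switchings.

A triple $(x,y,z)$ of distinct ends at a vertex is \emph{clockwise} if $T(x,y)+T(y,z)+T(z,x)$ is even. This property is invariant under switching and under cyclic shifts of the triple, and exactly one of $(x,y,z)$ and $(y,x,z)$ has it. Given an end $p$, we can switch so that $p$ beats all other ends at its vertex; after that, $x$ beats $y$ if and only if $(p,x,y)$ is clockwise. Thus the clockwise triples determine the system.

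A vertex is \emph{ordered} if its ends have a cyclic order in which $x,y,z$ appear in this order exactly when $(x,y,z)$ is clockwise. Equivalently, its tournament can be switched to a linear order. We call the cyclic order the \emph{rotation in $T$} of the vertex. Vertices of degree at most $3$ are ordered, and an ordered vertex stays ordered in a subgraph.

\medskip
A vertex is \emph{even} in a drawing if any two edges incident to it cross an even number of times.

\begin{lemma}\label{lem:draw}
For every independently even drawing of $G$ on a surface there is a tournament system $T$ on $G$ with $\form AB=[A]\cdot[B]$ for all $A,B\in\cyc(G)$. Every even vertex is ordered, and has the same rotation in $T$ as in the drawing.
\end{lemma}

\begin{proof}
Near each vertex choose coordinates, respecting the orientation, in which all ends leave the vertex upwards along straight segments. Let $T_0$ be the system in which $x$ beats $y$ if $x$ lies to the left of $y$.

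Draw a second copy of $G$ close to the first. Near a vertex, the copy is a small translate to the right, so there the copy of an end $x$ crosses an original end $y$ exactly if $T_0(x,y)=1$. Away from the vertices, the copy of an edge $e$ runs alongside $e$. Seen from either endpoint, it starts on the right-hand side of $e$, so we let it cross $e$ once to change sides. It also crosses $e$ twice for each self-crossing of $e$, and it crosses an edge $f\neq e$ once for each of the $\cro(e,f)$ crossings of $e$ with $f$. Counting the crossings between the copy of $A$ and the original of $B$ gives
\[
[A]\cdot[B]=|A\cap B|+\sum_{x,y}T_0(x,y)A_xB_y+\sum_{e\in A,\ f\in B,\ e\neq f}\cro(e,f).
\]
Each pair $\{e,f\}$ with $\cro(e,f)$ odd has a common vertex, and that vertex is not even. For each such pair, reverse the relation between one end of $e$ and one end of $f$ at a common vertex. This absorbs the last sum into the preceding one, and yields $T$.
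\end{proof}

\paragraph{Vertex split.}
Suppose the ends at $v$ are partitioned into sets $X$ and $Y$ so that every end in $X$ beats every end in $Y$. To \emph{split} $v$, we replace it with two vertices carrying $X$ and $Y$, and join them by a new edge $e$. The end of $e$ at the first vertex is beaten by all of $X$, and its end at the second beats all of $Y$.

Every $A\in\cyc(G)$ extends uniquely to the new cycle space, with $e$ getting the coefficient $a=\sum_{x\in X}A_x=\sum_{y\in Y}A_y$. Let $b$ be the corresponding coefficient for $B$. Before the split, the pairs in $X\times Y$ contribute $ab$ to~\eqref{eq:form}. Afterwards, the edge $e$ and each of its two ends contribute $ab$ instead. Hence a split preserves both $\beta$ and the rank. Up to switching, subdividing an edge is the case $|Y|=1$, so suppressing a loopless vertex of degree $2$ also preserves $\beta$ and the rank.

\section{Cutting and Gluing Tournament Systems}\label{sec:C}

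In this section we state the theorem that we prove by induction, develop our main reduction, and apply it to the plane.

\subsection{Compatible and Weakly Compatible Embeddings}

An embedding of $G$ is \emph{weakly compatible} with a tournament system $T$ if the ordered vertices can be given signs so that
\begin{itemize}
\item a positive vertex has the same rotation in the embedding as in $T$, a negative vertex has the reverse rotation, and
\item adjacent ordered vertices have the same sign.
\end{itemize}
It is \emph{compatible} if all signs can be taken to be positive. Nothing is required of vertices that are not ordered. Note that reflecting an embedding changes all signs.

\begin{theorem}\label{thm:rank2}
A graph with a tournament system of rank at most $2$ has a weakly compatible embedding in the torus.
\end{theorem}

\subsection{The Two Sides of a Cycle}

Let $C$ be a cycle with a chosen direction. At a vertex $v$ of $C$, let $p$ be the end by which $C$ arrives and $q$ the end by which it leaves. Any other end $x$ at $v$ is a \emph{right end} of $C$ if $(p,q,x)$ is clockwise, and a \emph{left end} otherwise. Reversing $C$ exchanges left and right. If $v$ is ordered, its rotation in $T$ reads $(p,L,q,R)$, where $L$ and $R$ list the left and right ends at $v$.

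\begin{lemma}\label{lem:right}
For every $A\in\cyc(G)$ we have $\form CA=\sum_x A_x$, where $x$ ranges over the right ends of $C$.
\end{lemma}

\begin{proof}
At each vertex of $C$, switch so that $p$ beats all other ends. Then $q$ beats exactly the right ends, and $p$ contributes $\sum_{y\ne p}A_y=A_p$ to~\eqref{eq:form}. Each edge of $C$ has one arriving end, so the terms $A_p$ cancel $|C\cap A|$.
\end{proof}

\begin{lemma}\label{lem:cut}
Suppose that $Z\subseteq G$ is a union of disjoint directed cycles, and that $Z$ is null. Then there are subgraphs $G_0$, $G_1$ with $G_0\cup G_1=G$ and $G_0\cap G_1=Z$ such that, for each cycle $C$ of $Z$, one of them contains no left end of $C$ and the other contains no right end of $C$.
\end{lemma}

We call $G_0$ and $G_1$ the \emph{sides} of $Z$, fixing a choice if there are several.

\begin{proof}
Let the weight of an edge be the number of its ends that are right ends of cycles of $Z$, modulo $2$. By Lemma~\ref{lem:right}, every cycle of $G$ has total weight $0$. So there is a map $c\colon V(G)\to\ZN_2$ such that each edge $uv$ has weight $c(u)+c(v)$. The edges of $Z$ have weight $0$, so $c$ is constant on each cycle of $Z$.

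Consider the edges not in $Z$. Give an end at $v$ the color $c(v)+1$ if it is a right end, and the color $c(v)$ otherwise. By the choice of $c$, the two ends of an edge get the same color. Let $G_i$ consist of $Z$, the edges of color $i$, and the vertices $v\notin V(Z)$ with $c(v)=i$.
\end{proof}

\paragraph{Capping.}
Let $C=v_1\dots v_k$ be a directed cycle without left ends in a graph $H$. To \emph{cap} $C$, we delete its edges and add a new vertex, the \emph{hub}, joined to each $v_i$ by a \emph{spoke} $s_i$. At $v_i$ the spoke beats all other ends, and at the hub $s_i$ beats $s_j$ if $i>j$. A cycle without right ends is capped after reversing its direction. The hub is ordered. If $v_i$ was ordered, with rotation $(p,q,R)$, then it stays ordered, with rotation $(s_i,R)$.

\begin{lemma}\label{lem:cap}
Capping decreases $\beta$ by one and does not increase the rank.
\end{lemma}

\begin{proof}
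Let $H^*$ be the capped graph. Write $e_i$ for the edge of $C$ leaving $v_i$, and let $e_0=e_k$. For $A\in\cyc(H-e_k)$, let $a_i$ be the coefficient of $e_i$ in $A$, so that $a_0=a_k=0$. Define $A^*$ by removing the edges of $C$ from $A$ and giving $s_i$ the coefficient $a_i^*=a_{i-1}+a_i$. Every set of spokes of even size arises from exactly one choice of $a_1,\dots,a_{k-1}$, so $A\mapsto A^*$ is an isomorphism from $\cyc(H-e_k)$ to $\cyc(H^*)$. It suffices to show that $\form{A^*}{B^*}=\form AB$, where we use the same notation for $B$.

In $H$, switch so that at each $v_i$ the arriving end $p$ beats all other ends. As there are no left ends, $q$ then beats all ends but $p$, and we take the relations among the remaining ends in $H^*$ from this representative of the system. An end $y\neq p,q$ at $v_i$ contributes $(a_{i-1}+a_i)B_y$ with $p$ and $q$ in $H$, and it contributes the same amount $a_i^*B_y$ with the spoke in $H^*$. It remains to compare the terms of~\eqref{eq:form} that involve only spokes with those that involve only edges of $C$, and these agree as well:
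\[
\sum_i a_i^*b_i^*+\sum_{i>j}a_i^*b_j^*
=\sum_i a_i^*\sum_{j\le i}b_j^*
=\sum_i a_i^*b_i
=\sum_i a_ib_i+\sum_i a_{i-1}b_i. \qedhere
\]
\end{proof}

As in this proof, capping is always performed on the representative in which each arriving end beats all other ends at its vertex. In the setting of Lemma~\ref{lem:cut}, let $G_i^*$ be the result of capping all cycles of $Z$ in $G_i$.

\begin{lemma}\label{lem:glue}
Suppose that $G_0^*$ has a compatible embedding in the sphere.
\begin{itemize}
\item[$(i)$] If $Z$ is a single cycle and $G_1^*$ has a compatible (weakly compatible) embedding in a surface $S$, then $G$ has a compatible (weakly compatible) embedding in $S$.
\item[$(ii)$] If $Z$ consists of two cycles and $G_1^*$ has a compatible embedding in the sphere, then $G$ has a compatible embedding in the torus.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that all hubs are positive, by reflecting the embedding of $G_1^*$ in $(i)$ if necessary. A vertex of $Z$ that is ordered in $G$ is ordered and adjacent to a hub in both $G_0^*$ and $G_1^*$, so it is positive in both.

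Thicken each hub with its spokes to a closed disk that meets the rest of the graph only in the boundary points $v_1,\dots,v_k$. These points occur in counterclockwise order. So the boundary of the disk is a drawing of the capped cycle, and the disk lies on its left for the direction used in capping. Removing the interiors of the disks leaves an embedding of $G_i$ in a surface with boundary $Z$.

Each cycle of $Z$ is capped with opposite directions in $G_0$ and $G_1$. Hence the orientations agree when we glue the two surfaces along $Z$. In $(i)$ we glue a disk into a hole of $S$, and obtain $S$. In $(ii)$ we glue two annuli into an oriented surface, which is a torus. In both cases we have embedded $G$.

At an ordered vertex of $Z$ with rotation $(p,L,q,R)$ in $T$, one surface supplies the ends $p,L,q$ in clockwise order and the other supplies $q,R,p$, so we can call this vertex positive. All other ordered vertices keep their rotations and signs. Every edge of $G$ belongs to $Z$, $G_0^*$ or $G_1^*$, so adjacent ordered vertices have the same sign.
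\end{proof}

\subsection{The Plane}

By Lemma~\ref{lem:draw}, the next result contains the unified Hanani-Tutte theorem of~\cite{PSS07,FKP17}.

\begin{theorem}\label{thm:rank0}
A graph with a tournament system of rank $0$ has a compatible embedding in the sphere.
\end{theorem}

\begin{proof}
We use induction on $\beta(G)$. A forest embeds in the sphere with any rotations. Otherwise, take any cycle; it is null. By Lemma~\ref{lem:cap}, its two capped sides have rank $0$ and smaller $\beta$. Embed them by induction and apply Lemma~\ref{lem:glue}$(i)$.
\end{proof}

\section{Hanani-Tutte for the Base Cases}\label{sec:B}

The first lemma adapts the argument of Fulek and Kyn\v{c}l~\cite{FKkur}, which rests on de Caen's bound for the rank of a tournament matrix~\cite{dC91}.

\begin{lemma}\label{lem:K37}
Every tournament system on $K_{3,7}$ has rank greater than $2$.
\end{lemma}

\begin{proof}
Let the vertex classes be $\{a,b,c\}$ and $\{u_0,\dots,u_6\}$, and let $x_i$ be the end of $au_i$ at $a$. For $1\le i,j\le 6$, let $N_{ij}$ be the value of the form on the $4$-cycles $au_0bu_i$ and $au_0cu_j$. If $i\neq j$, these cycles share only the edge $au_0$ and its endpoints, so
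\[
N_{ij}=\kappa+T(x_0,x_j)+T(x_i,x_0)+T(x_i,x_j),
\]
where the contribution $\kappa$ of the edge $au_0$ and the vertex $u_0$ does not depend on $i$ and $j$. It follows that $N_{ij}+N_{ji}=1$ for $i\ne j$. Thus $N+N^{\top}=I+J$, where $J$ is the $6\times 6$ all-ones matrix. Over $\ZN_2$ we have $(I+J)^2=I$, so $N+N^{\top}$ has rank $6$, and $N$ has rank at least $3$.
\end{proof}

\begin{lemma}\label{lem:Kur}
Theorem~\ref{thm:rank2} holds for $K_5$, and for $K_{3,t}$ with $t\ge3$.
\end{lemma}

We need, and prove, this statement here only for systems in which every ordered vertex is cubic; the remaining cases follow from Theorem~\ref{thm:rank2} itself.

\begin{proof}[Proof, when every ordered vertex is cubic]
By Lemma~\ref{lem:K37} we have $t\le 6$, so the graph is toroidal by (F3). In $K_5$, and in $K_{3,t}$ with $t\ge4$, no two cubic vertices are adjacent. A cubic vertex has just two rotations, each the reverse of the other, so every embedding is weakly compatible.

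In $K_{3,3}$ all vertices are ordered. Realize their rotations by a cellular embedding, of genus $g$ say. The system that Lemma~\ref{lem:draw} assigns to this embedding has the same clockwise triples as the given system, and hence the same form. This form has rank $2g$ by (F1) and (F2), so $g\le1$.
\end{proof}

\begin{lemma}\label{lem:apex}
Let $G$ be a connected graph with a tournament system, and let $v$ be a vertex that is cubic or not ordered. If $\beta(G-v)\le1$, then $G$ has a compatible embedding in the torus.
\end{lemma}

\begin{proof}
If $v$ is cubic, then $\beta(G)\le3$, and by (F2) any rotations can be realized in genus at most $1$.

If $v$ is not ordered, replace it with one new vertex of degree $1$ for each end at $v$. The resulting graph has at most one cycle, so it embeds in the sphere with any rotations, and there are at most two faces. Attach a handle so that a single face remains. Put $v$ in that face, and extend the loose ends to $v$ one at a time. This is possible because at each stage every face is incident to $v$.
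\end{proof}

\section{Minimal Counterexamples}\label{sec:M}

Throughout this section, $G$ with its tournament system is a counterexample to Theorem~\ref{thm:rank2} that minimizes first $\beta(G)$ and then $\sum_v|\deg(v)-3|$. By Theorem~\ref{thm:rank0}, the rank of $G$ is $2$.

\begin{lemma}\label{lem:deg}
Every vertex of $G$ has degree at least $3$, and every ordered vertex is cubic.
\end{lemma}

\begin{proof}
Otherwise, one of the following operations applies. None of them increases the rank, and each produces a smaller graph, which therefore has a weakly compatible embedding in the torus. In each case we recover such an embedding of $G$.

If $v$ has degree at most $1$, or is incident only to a single loop, delete it. We can put $v$ back in a face, or in the appropriate angle at its neighbor, and give it the sign of that neighbor if the neighbor is ordered.

If $v$ is any other vertex of degree $2$, suppress it. If $v$ has two ordered neighbors, they become adjacent and so get the same sign. Hence we can restore $v$ with the sign of its ordered neighbors, if any.

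If $v$ is ordered and has degree $d\ge4$, switch its tournament to a linear order and split off the first two ends. The new vertices have degrees $3$ and $d-1$. They are ordered and adjacent, so they get the same sign, and contracting the new edge restores $v$ with that sign.
\end{proof}

\subsection{Disjoint Cycles}

\begin{lemma}\label{lem:sides}
Both sides of a null cycle of $G$ have rank $2$.
\end{lemma}

\begin{proof}
Suppose that one side, say $G_0$, has rank $0$. By Lemma~\ref{lem:cap} and Theorem~\ref{thm:rank0}, the graph $G_0^*$ has a compatible embedding in the sphere. By Lemma~\ref{lem:cap} and minimality, $G_1^*$ has a weakly compatible embedding in the torus. By Lemma~\ref{lem:glue}$(i)$, so does $G$, a contradiction.
\end{proof}

The next lemma is the central step of the proof.

\begin{lemma}\label{lem:disjoint}
$G$ does not contain two disjoint cycles.
\end{lemma}

\begin{proof}
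Modulo its null elements, $\cyc(G)$ is a $2$-dimensional space with a non-degenerate alternating form. Two vectors in such a space are orthogonal exactly if they are linearly dependent. Consequently:
\begin{itemize}
\item[$(*)$] If $H\subseteq G$, and some essential cycle of $G$ is orthogonal to $\cyc(H)$, then $H$ has rank $0$.
\end{itemize}
Suppose that $C$ and $C'$ are disjoint cycles.

\smallskip\noindent{\bf Case 1: $C$ is null and $C'$ is essential.}
The cycle $C'$ lies in one side of $C$ and is disjoint from the other. That other side has rank $0$ by $(*)$, contradicting Lemma~\ref{lem:sides}.

\smallskip\noindent{\bf Case 2: both cycles are null.}
Again $C'$ is disjoint from one side of $C$. By Lemma~\ref{lem:sides}, that side contains an essential cycle. This cycle and $C'$ form a pair as in Case~1.

\smallskip\noindent{\bf Case 3: both cycles are essential.}
Being disjoint, $C$ and $C'$ are orthogonal, so they are equal modulo null elements. Thus $Z=C\cup C'$ is null; let $G_0$ and $G_1$ be its sides. For a suitable direction of $C$, the side $G_i$ contains no right end of $C$, so $C$ is orthogonal to $\cyc(G_i)$ by Lemma~\ref{lem:right}. By $(*)$, both sides have rank $0$. By Lemma~\ref{lem:cap} and Theorem~\ref{thm:rank0}, both $G_0^*$ and $G_1^*$ have compatible embeddings in the sphere. Now Lemma~\ref{lem:glue}$(ii)$ shows that $G$ is not a counterexample.
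\end{proof}

Every component of $G$ contains a cycle by Lemma~\ref{lem:deg}, so it follows that $G$ is connected.

\subsection{Short Cycles}

\begin{lemma}\label{lem:short}
$G$ is simple, and no triangle of $G$ contains a cubic vertex.
\end{lemma}

\begin{proof}
Let $C$ be a cycle of length at most $3$. By Lemma~\ref{lem:disjoint}, $G-V(C)$ is a forest.

Suppose first that $C$ has a vertex $v$ such that all its other vertices are cubic. Delete $v$ from $G$, and if $C$ is a triangle, also delete its edge opposite $v$. The remaining vertices of $C$ now have degree at most $1$, so what is left of $G$ is a forest. Hence $\beta(G-v)\le1$, which is impossible by Lemmas~\ref{lem:deg} and~\ref{lem:apex}.

So $C$ has an edge $e$ joining two distinct vertices that are not cubic, and hence not ordered. Suppose that $C$ has length $2$, or that its third vertex is cubic. By minimality, $G-e$ has a weakly compatible embedding in the torus. At most one other edge attaches to the interior of the path $C-e$, so we can draw $e$ without crossings along one side of this path. Only the rotations at the endpoints of $e$ are affected, so we obtain a weakly compatible embedding of $G$, a contradiction. Thus $C$ is a triangle without a cubic vertex.
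\end{proof}

\section{Hanani-Tutte on the Torus}\label{sec:H}

It remains to identify the graphs with the properties found in Section~\ref{sec:M}.

\begin{lemma}[cf.~\cite{D63,L65}]\label{lem:DL}
Let $G$ be a non-empty simple graph of minimum degree at least $3$ that has no two disjoint cycles and no triangle containing a cubic vertex. Then $G$ is $K_5$, or $K_{3,t}$ for some $t\ge3$.
\end{lemma}

\begin{proof}
By a \emph{leaf} of a forest we mean a vertex of degree at most $1$ in it. Let $C$ be a shortest cycle of $G$. It has no chord, so $F=G-V(C)$ is a non-empty forest. A leaf of $F$ has at least two neighbors on $C$. This gives a cycle of length at most $|C|/2+2$, so $|C|\le4$.

\smallskip\noindent{\bf Case $|C|=3$.}
Let $C=abc$. Every leaf of $F$ lies in a triangle, so it has degree at least $4$ in $G$. Therefore it is adjacent to $a$, $b$ and $c$, and is not isolated in $F$. Let $P$ be a path in $F$ between two leaves $x$ and $y$. A third leaf would form a triangle with $b$ and $c$, disjoint from the cycle formed by $P$ and $a$. Hence $F=P$. An interior vertex $w$ of $P$ would have a neighbor on $C$, say $a$, and then $a$ and the part of $P$ from $x$ to $w$ would form a cycle disjoint from $ybc$. So $F$ is a single edge, and $G=K_5$.

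\smallskip\noindent{\bf Case $|C|=4$.}
Now $G$ has no triangle, so a leaf of $F$ is adjacent to two opposite vertices $a,b$ of $C$. The set $U$ of common neighbors of $a$ and $b$ is independent, and $|U|\ge3$. Let $F'=G-(U\cup\{a,b\})$, a subforest of $F$. A vertex of $F'$ adjacent to $a$ or $b$ has no second neighbor outside $F'$. So a leaf of $F'$ is adjacent to neither $a$ nor $b$, and has at least two neighbors in $U$. Moreover,
\begin{itemize}
\item[$(**)$] no two vertices of $F'$ are adjacent to disjoint pairs of vertices of $U$,
\end{itemize}
since $a$ and $b$ would complete these pairs to two disjoint $4$-cycles.

Suppose that $F'$ has an edge, and take a path between two of its leaves. By $(**)$, these leaves have a common neighbor $u\in U$. The path and $u$ form a cycle, which is disjoint from a $4$-cycle through $a$, $b$ and two other vertices of $U$. This is impossible, so all vertices of $F'$ are isolated, and each has at least three neighbors, all in $U$.

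If $x,y\in V(F')$ and some $u$ is adjacent to $x$ but not to $y$, choose a second neighbor $u'$ of $x$ and two neighbors of $y$ other than $u'$; this violates $(**)$. So all vertices of $F'$ have the same neighborhood. That neighborhood is $U$, because each vertex of $U$ needs a neighbor besides $a$ and $b$. Thus $G$ is complete bipartite, with both classes of size at least $3$. Since $K_{4,4}$ contains two disjoint cycles, one class has size exactly $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank2}]
By Lemmas~\ref{lem:deg}, \ref{lem:disjoint}, \ref{lem:short} and~\ref{lem:DL}, a minimal counterexample is $K_5$ or $K_{3,t}$ with $t\ge3$, and all its ordered vertices are cubic. This is the case of Lemma~\ref{lem:Kur} proved above, so there is no counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:draw} and (F1), an independently even drawing on the torus yields a tournament system of rank at most $2$. Apply Theorem~\ref{thm:rank2}.
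\end{proof}

\section{Applications and Open Questions}

\subsection*{Rotations at Even Vertices}

Lemma~\ref{lem:draw} turns even vertices into ordered vertices with the same rotations. Theorem~\ref{thm:rank2} therefore gives the following result, which is stated in~\cite[Theorem~3.2]{FPS} for $3$-connected graphs.

\begin{corollary}
Let $D$ be an independently even drawing of an arbitrary graph $G$ on the torus. Then $G$ has an embedding in the torus that, on each component of the subgraph induced by the even vertices of $D$, either keeps all rotations of $D$ or reverses them all.
\end{corollary}

An example in~\cite{FK19} shows that the reversals cannot be avoided.

\subsection*{Higher Genus}

Lemmas~\ref{lem:right}--\ref{lem:cap} hold in every rank, but Lemma~\ref{lem:disjoint} relies on orthogonal vectors being linearly dependent, which is special to rank $2$. For $g=4$ the following question has a negative answer by~\cite{FK19}. A positive answer for $g=2$ or $g=3$ would prove the Hanani-Tutte theorem in that genus.

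\begin{question}
For $g\in\{2,3\}$, does every graph with a tournament system of rank at most $2g$ embed in the orientable surface of genus $g$?
\end{question}

\end{document}
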